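\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rall}{\mathcal{R}^{\mathrm{all}}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ord}{\operatorname{ord}}

\title{Constructibility of crepant resolutions via translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

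\maketitle
\tableofcontents

\begin{abstract}
Suppose that a stratified variety $X$ splits locally as a product along its strata. Kaplan and Schedler showed that the locally projective (partial) crepant resolutions of open subsets of $X$ form a constructible sheaf, using Picard groups and Mori chambers of relative minimal models. We give an elementary proof. By the chain rule, the constant vector fields along a stratum lift to every partial crepant resolution. Hence small translations lift, and translation trivializes the sheaf. The argument removes their hypothesis on minimal models of the slices. For canonical singularities it applies to all proper partial crepant resolutions, projective or not.
\end{abstract}

\section{Introduction}

Fix a normal complex analytic variety $X$ with $K_X$ $\bQ$-Cartier. A resolution of an open subset of $X$ has no nontrivial automorphism over its base, so local resolutions that agree on overlaps can be glued. The crepant resolutions therefore form a sheaf of sets, and one would like to recover this sheaf from a few of its stalks.

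If $X$ is the product of a polydisc with another variety, there is an evident way to compare stalks at different points of the polydisc: compose a resolution with a translation. In this paper we show that, for crepant resolutions, translating a germ gives the same result as continuing it. This proves the constructibility theorem of Kaplan and Schedler \cite[Theorem 1.5]{KS24}. The following familiar family shows the comparison at work.

\begin{exam}
Let $X=\{xy=z^2-tw^2\}\subset\bC^\times\times\bC^4$, which is singular along $S=\bC^\times\times\{0\}$. Replacing $w$ by $\sqrt t\,w$ identifies $X$ locally with the product of a disc and a threefold node. The two small resolutions of the node give the blowups of the ideals $(x,\,z\pm\sqrt t\,w)$. Translating step by step around $t=0$ exchanges them, so neither extends to a crepant resolution of $X$.
\end{exam}

We work in the setting of \cite[Definitions 1.3, 1.4 and 3.1]{KS24}. Let $\cS$ be a stratification of $X$.

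\begin{defn}
A \emph{product neighborhood} along $S\in\cS$ is an open set $U\subset X$ with an identification $U=D\times F$, where $D$ is a polydisc and $(F,0)$ is a pointed variety, such that $U\cap S=D\times\{0\}$ and each $D\times\{x\}$ lies in one stratum. We say that $X$ is \emph{locally a product along $S$} if these neighborhoods cover $S$.
\end{defn}

\begin{defn}
For $U\subset X$ open, write $\Rall(U)$ for the set of partial crepant resolutions of $U$, up to isomorphism over $U$. The subset $\cR(U)$ consists of the locally projective ones that are dominated, locally on $U$, by a projective partial crepant resolution with terminal source. The subset $\cR^s(U)\subset\cR(U)$ consists of the locally projective ones with smooth source.
\end{defn}

\begin{thm}\label{t:main}
Let $X$ be a normal variety with $K_X$ $\bQ$-Cartier that is locally a product along every stratum of $\cS$. Then $\cR^s$ and $\cR$ are $\cS$-constructible. If $X$ has canonical singularities, then so is $\Rall$.
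\end{thm}

As in \cite[Corollary 1.8]{KS24}, the theorem reduces the global classification to one point of each stratum. Compatibility is defined in Section \ref{ss:cor}.

\begin{cor}\label{c:global}
Let $\cF$ be one of the constructible sheaves of Theorem \ref{t:main}, and choose a point $s_i$ in each stratum $S_i$. Taking germs identifies $\cF(X)$ with the set of compatible families of $\pi_1(S_i,s_i)$-invariant germs $r_i\in\cF_{s_i}$.
\end{cor}

Kaplan and Schedler prove the assertions about $\cR^s$ and $\cR$ under one more hypothesis: each slice $F$ has a projective, analytically locally $\bQ$-factorial terminalization $\tilde F$ with $H^1(\tilde F,\cO)=0$. They compute the Picard group of $D\times\tilde F$ from the exponential sequence and the K\"unneth formula. They then compare terminal models in codimension one, and recover each partial resolution as the $\operatorname{Proj}$ of a section ring. This shows that it is a product \cite[Proposition 3.5]{KS24}. We know of no other proof of their theorem in its full generality.

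Our proof uses none of these steps. It consists of one Jacobian identity (Lemma \ref{l:fields}), the flow of a vector field (Proposition \ref{p:lift}), and the definition of a constant sheaf (Section \ref{ss:proof}). The product decomposition comes out afterwards as a corollary. We do not revisit the separate results of \cite{KS24} on the Picard sheaf and global projectivity.

\begin{rem}
Lifting vector fields to crepant resolutions is an old idea. For quotient singularities it appears in Batyrev \cite[Proposition 8.2]{Bat99} and Kaledin \cite[Section 3]{Kal99}; see \cite[Proposition 14.5]{SU26} for group actions in positive characteristic. Two precedents are especially close. Fu \cite[Section 2]{Fu06} lifts and integrates constant vector fields to split a symplectic resolution of the product of a symplectic variety with a polydisc. Friedman and Laza \cite{FL24} lift vector fields to a crepant resolution of an isolated Gorenstein singularity, by comparing it outside codimension two with an equivariant resolution. Section \ref{s:translations} adapts these two ideas.

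All of these works treat smooth sources, and none states constructibility. Our version of the comparison needs no symplectic form, equivariant resolution theorem, or common blowup, and it allows singular sources and any Cartier index. We also pass from translations to constructibility directly, without splitting the resolution.
\end{rem}

Section \ref{s:translations} and Section \ref{ss:proof} contain the whole proof of Theorem \ref{t:main}. Section \ref{ss:cor} derives the corollaries, and Section \ref{s:examples} examines how far the hypothesis on $\Rall$ can be weakened.

\subsection{Conventions}\label{ss:conv}

Varieties are reduced, Hausdorff, second countable complex analytic spaces, and $Y^{\sm}$ is the smooth locus of $Y$. Stratifications are locally finite, and their strata are connected, smooth and Zariski locally closed. As in \cite{KS24}, a sheaf is \emph{constructible} if its restriction to every stratum is locally constant.

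Let $U$ be normal. A \emph{local generator} is a nowhere vanishing holomorphic $m$-canonical form $\omega$, for some $m\geq1$, on the smooth locus of an open subset of $U$. To say that $K_U$ is $\bQ$-Cartier is to say that these open subsets cover $U$. A \emph{partial resolution} is a proper bimeromorphic morphism $\rho:Y\to U$ with $Y$ normal, and it is a \emph{resolution} if $Y$ is smooth. It is \emph{crepant} if local generators pull back to local generators.

The variety $U$ is \emph{canonical} if $K_U$ is $\bQ$-Cartier and local generators pull back to holomorphic forms on one, equivalently every, resolution. It is \emph{terminal} if these forms also vanish on all exceptional divisors; see \cite[Section 2.3]{KM98}. If $U$ has a partial crepant resolution with terminal source, then resolving that source shows that $U$ is canonical.

Besides the existence of resolutions \cite{Wlo09}, which these definitions presuppose, the proof uses two classical facts about a normal variety $Y$.
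\begin{itemize}
\item[(a)] A meromorphic map from $Y$ is holomorphic outside an analytic subset of codimension at least two \cite{Rem57}. This applies to $\pi^{-1}\circ\rho$ for any two partial resolutions $\rho:Y\to U$ and $\pi:W\to U$.
\item[(b)] The singular locus of $Y$ has codimension at least two, and holomorphic functions extend across analytic subsets of codimension at least two \cite[Chapters 6 and 7]{GR84}.
\end{itemize}

Given a partial resolution $\rho:Y\to U$ and an isomorphism $\tau$ between open subsets of $U$, a \emph{lift} of $\tau$ on an open set $N\subset Y$ is a holomorphic map $\phi:N\to Y$ with $\rho\circ\phi=\tau\circ\rho$. Lifts are unique, because $\phi=\rho^{-1}\circ\tau\circ\rho$ on a dense subset of $N$.

\section{Translations of product singularities}\label{s:translations}

In this section $U=D\times F$ is canonical, $D\subset\bC^d$ is a polydisc with coordinates $t_1,\dots,t_d$, and $\rho:Y\to U$ is any partial crepant resolution. For $a\in\bC^d$ put $\tau_a(t,x)=(t+a,x)$.

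\begin{lem}\label{l:fields}
There is an open set $Y^\circ\subset Y^{\sm}$, whose complement in $Y$ is analytic of codimension at least two, carrying holomorphic vector fields $\xi_1,\dots,\xi_d$ such that
\[
\xi_i(h\circ\rho)=\frac{\partial h}{\partial t_i}\circ\rho
\]
for all local holomorphic functions $h$ on $U$.
\end{lem}

\begin{proof}
Take any resolution $\tilde F\to F$, crepant or not, and let $\pi:W=D\times\tilde F\to U$ be its product with $D$. By (a) and (b), the map $g=\pi^{-1}\circ\rho$ is holomorphic on an open set $Y^\circ$ of the required kind.

Let $\omega$ be a local generator on $U$. Since $U$ is canonical, $\pi^*\omega=f\,(dw_1\wedge\dots\wedge dw_n)^{\otimes m}$ in local coordinates on $W$, with $f$ holomorphic. In local coordinates on $Y^\circ$, let $J$ be the Jacobian determinant of $g$. The chain rule gives
\begin{equation}\label{e:jacobian}
\rho^*\omega=g^*\pi^*\omega=(f\circ g)\,J^m\,(dy_1\wedge\dots\wedge dy_n)^{\otimes m}.
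\end{equation}
Since $\rho$ is crepant, the left side has no zeros, so neither has $J$. Thus $g:Y^\circ\to W$ is a local isomorphism. Let $\xi_i$ be the pullback under $g$ of the vector field $\partial/\partial t_i$ on $D\times\tilde F$.
\end{proof}

Next we integrate. Flows on singular spaces are standard \cite{Kau65}, but we include the short argument.

\begin{prop}\label{p:lift}
For each $u\in U$ there are an open neighborhood $V$ of $u$ and a polydisc $\Delta\subset\bC^d$ centered at $0$ such that, for all $a\in\Delta$, we have $\tau_aV\subset U$ and $\tau_a$ lifts to an isomorphism
\[
\Phi_a:\rho^{-1}(V)\longrightarrow\rho^{-1}(\tau_aV).
\]
The map $(a,y)\mapsto\Phi_a(y)$ is holomorphic.
\end{prop}

\begin{proof}
Fix $y\in\rho^{-1}(u)$ and an index $i$. Realize a neighborhood $N$ of $y$ as the zero set of finitely many holomorphic functions on a ball $B\subset\bC^M$ centered at $y$. By (b), the $M$ components of $\xi_i$ extend from $N\cap Y^\circ$ to $N$. After shrinking $B$ they extend to $B$, giving a holomorphic vector field $\eta$. Its flow $\phi_s(z)$ is defined and holomorphic for $|s|<\varepsilon$ and $z$ in a smaller ball. For $f\in\cO(B)$, Taylor's formula in $s$ reads
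\begin{equation}\label{e:taylor}
f(\phi_s(z))=\sum_{k\geq0}\frac{s^k}{k!}\,(\eta^kf)(z).
\end{equation}
On the dense subset $N\cap Y^\circ$ of $N$ we have $\eta^kf=\xi_i^k(f|_N)$. So if $f$ vanishes on $N$, then every term of \eqref{e:taylor} vanishes on $N$. Hence the flow preserves $N$.

Now let $h$ run over the $t_j$ and the coordinates of a local embedding of $F$. We may assume $B$ was chosen so small that each $h\circ\rho$ extends to some $f\in\cO(B)$. By Lemma \ref{l:fields}, $(\eta f)|_N$ is $1$ for $h=t_i$ and $0$ for the other $h$. So \eqref{e:taylor} says that $\phi_s$ lifts translation by $s$ in the coordinate $t_i$. Composing the $d$ flows, for times $a_1,\dots,a_d$, we get a lift of $\tau_a$ on a fixed neighborhood of $y$ for all small $a$, jointly holomorphic in $a$ and the point.

Since $\rho$ is proper, finitely many of these neighborhoods cover $\rho^{-1}(u)$, and their union contains $\rho^{-1}(V')$ for some open $V'\ni u$. By uniqueness, the lifts glue to $\Phi_a:\rho^{-1}(V')\to Y$ for $a$ in some polydisc $\Delta$ centered at $0$. Choose $V\ni u$ and shrink $\Delta$ so that $\tau_aV\subset V'$ for all $a\in\Delta$. Then $\Phi_{-a}\circ\Phi_a$ on $\rho^{-1}(V)$ and $\Phi_a\circ\Phi_{-a}$ on $\rho^{-1}(\tau_aV)$ both lift the identity, so both are the identity.
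\end{proof}

\section{Constructibility}

\subsection{Proof of Theorem \ref{t:main}: transport by translation}\label{ss:proof}

Let $\cF$ be $\cR^s$ or $\cR$, or let it be $\Rall$ with $X$ canonical. Let $D\times F$ be a product neighborhood along a stratum. We show that $\cF|_{D\times\{0\}}$ is constant. Write $\cF_t$ for the stalk at $(t,0)$, and $\rho_t$ for the germ there of a local section $\rho$.

The conditions defining $\cF$ are preserved by composition with an isomorphism of the base. So for $t,t'\in D$ we have maps
\[
T_{t',t}:\cF_t\longrightarrow\cF_{t'},\qquad \rho_t\longmapsto(\tau_{t'-t}\circ\rho)_{t'}.
\]
They satisfy $T_{t'',t'}T_{t',t}=T_{t'',t}$ and $T_{t,t}=\Id$, and hence are bijections.\footnote{It is observed in \cite[Remark 3.8]{KS24}, after constructibility has been proved, that transport along a stratum has this form.}

Let $\rho$ be a section of $\cF$ near $(t,0)$. Then $X$ is canonical near $(t,0)$, either by hypothesis or because $\rho$ is locally dominated by a partial crepant resolution with terminal source. Proposition \ref{p:lift} therefore applies on a small product neighborhood of $u=(t,0)$. For $a=t'-t$ small, it says that $\tau_a\circ\rho$ and $\rho$ are isomorphic over the neighborhood $\tau_aV$ of $(t',0)$. That is,
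\begin{equation}\label{e:transport}
T_{t',t}(\rho_t)=\rho_{t'}\qquad\text{for all $t'$ near $t$.}
\end{equation}

Fix $t_0\in D$ and $r\in\cF_{t_0}$. For any $t\in D$, choose a representative $\rho$ of $T_{t,t_0}(r)$. By \eqref{e:transport} we have $T_{t',t_0}(r)=\rho_{t'}$ for $t'$ near $t$. Thus $t\mapsto T_{t,t_0}(r)$ is a section of $\cF|_{D\times\{0\}}$. These sections define a morphism from the constant sheaf with value $\cF_{t_0}$ to $\cF|_{D\times\{0\}}$. On the stalk at $t$ it is the bijection $T_{t,t_0}$, so it is an isomorphism. \qed

\subsection{Consequences of the main theorem}\label{ss:cor}

We first recover the description of the stalks in \cite[Corollary 3.7]{KS24}. For symplectic resolutions the splitting below is due to Fu \cite{Fu06}.

\begin{cor}\label{c:product}
Let $\rho:Y\to D\times F$ be a partial crepant resolution of a canonical variety. Every point of the base has a neighborhood $D'\times F'$ over which $\rho$ is isomorphic to $\Id\times\sigma$, for a partial crepant resolution $\sigma:Z\to F'$. Consequently, for each sheaf in Theorem \ref{t:main}, the stalk along a stratum is the stalk at $0$ of the corresponding sheaf on the slice.
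\end{cor}

\begin{proof}
We may assume that the point is $(0,x)$. With $V$ and $\Delta$ as in Proposition \ref{p:lift}, choose $D'\times F'\subset V$ with $D'\subset\Delta$. Let $Z=\rho^{-1}(\{0\}\times F')$, with its reduced structure, and let $\sigma=\rho|_Z$. Write $t(y)$ for the $D$-component of $\rho(y)$. The holomorphic maps
\[
(a,z)\longmapsto\Phi_a(z),\qquad y\longmapsto\bigl(t(y),\Phi_{-t(y)}(y)\bigr)
\]
are mutually inverse isomorphisms between $D'\times Z$ and $\rho^{-1}(D'\times F')$, and they identify $\rho$ with $\Id\times\sigma$.

Each of the following holds for $\sigma$ if and only if it holds for $\Id\times\sigma$: being a partial crepant resolution, being locally projective, having smooth source, and having terminal source. The same is true of the domination condition, since a dominating partial crepant resolution also splits locally, by the previous paragraph. So $\sigma\mapsto\Id\times\sigma$ is surjective on stalks. It is injective because an isomorphism over $D'\times F'$ restricts to one over $\{0\}\times F'$.
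\end{proof}

We turn to Corollary \ref{c:global}. By Theorem \ref{t:main}, the invariant germs $r_i\in\cF_{s_i}$ correspond to the sections of $\cF|_{S_i}$. A family $(r_i)$ of invariant germs thus assigns a germ $r(x)\in\cF_x$ to every $x\in X$. Call $x$ \emph{good} if a representative of $r(x)$ has germ $r(x')$ at every $x'$ sufficiently near $x$. Call the family \emph{compatible} if each basepoint $s_i$ is good.

\begin{proof}[Proof of Corollary \ref{c:global}]
A global section gives a compatible invariant family, and is determined by it. Conversely, given such a family, it suffices to show that every point is good, for then the germs $r(x)$ form a section.

Take $s\in S_i$, and represent $r(s)$ by a section $\rho$ on a product neighborhood $D\times F$. On each connected set $D\times\{x\}$, both $\rho$ and $r$ are sections of a locally constant sheaf, so they agree everywhere or nowhere. Their locus of agreement is therefore $D\times A$ for a subset $A\subset F$ containing $0$. A point $(t,0)$ is good exactly when $A$ is a neighborhood of $0$, and this does not depend on $t$. So the good points of $S_i$ form an open and closed subset. It contains $s_i$, and hence is all of $S_i$.
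\end{proof}

\begin{rem}
In \cite{KS24} compatibility is expressed by transport along exit paths. The two conditions agree. Indeed, transport preserves the germs of a global section. Conversely, take a triangulation adapted to $\cS$ with $s_i$ as a vertex \cite{Loj64}. The segment from $s_i$ to a nearby point is an exit path inside the domain of a given representative of $r_i$. So compatibility along exit paths makes $s_i$ good.
\end{rem}

\section{Examples}\label{s:examples}

The identity \eqref{e:jacobian} uses that $\rho$ is crepant and that $U$ is canonical. Neither assumption can simply be dropped.

\begin{exam} (Crepancy is needed)
Give $X=\bC^2$ a single stratum. The identity and the blowup of the origin have the same germ at all points but one. Two sections of a locally constant sheaf on a connected space cannot behave in this way, so the sheaf of all resolutions is not constructible.
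\end{exam}

\begin{exam} (Log canonical singularities do not suffice)
Let $F=\{x^3+y^3+z^3=0\}\subset\bC^3$. The variety $X=\bC\times F$ is log canonical, and we stratify it by $S=\bC\times\{0\}$ and its complement. Let $\rho:Y\to X$ be the blowup of the origin. One standard chart of $Y$ is again $\bC\times F$ and the other three are smooth, so $Y$ is normal. The blowup of a point of $\bC^4$ has discrepancy $3$, and $X$ has multiplicity $3$ at the origin, so $\rho$ is crepant by adjunction. Its germs agree with those of the identity at all points of $S$ but one. Hence $\Rall$ is not constructible.
\end{exam}

\begin{rem}
The last assertion of Theorem \ref{t:main} does extend to log terminal $X$. Only Lemma \ref{l:fields} needs a new argument. Choose $\tilde F$ with simple normal crossing exceptional divisor. In suitable local coordinates $(t,w)$ on $W$, the coefficient $f$ in \eqref{e:jacobian} is then a unit times $\prod_jw_j^{mb_j}$, with all $b_j>-1$. The pullback $\xi_i$ of $\partial/\partial t_i$ is meromorphic on $Y^\circ$. By Cramer's rule its coefficients are, up to sign, those of $J^{-1}\alpha$, where
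\[
\alpha=g^*\Bigl(\bigwedge_{k\neq i}dt_k\wedge\bigwedge_jdw_j\Bigr).
\]
Work near a general point of a prime divisor $E=\{y_1=0\}$ of $Y^\circ$, and put $e_j=\ord_E(w_j\circ g)\geq0$. Crepancy gives $\ord_EJ=-\sum_jb_je_j$. If all the $e_j$ are zero, then $\xi_i$ has no pole along $E$. Otherwise, note that $g^*dw_j$ is $y_1^{e_j}$ times a holomorphic combination of $dy_1/y_1,dy_2,\dots,dy_n$. Hence $\ord_E\alpha\geq\sum_je_j-1$, and
\[
\ord_E\xi_i\ \geq\ \sum_j(1+b_j)e_j-1\ >\ -1.
\]
The left side is an integer, so again there is no pole. Thus $\xi_i$ is holomorphic on $Y^\circ$.
\end{rem}

\end{document}
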